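\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand\thesection{\ifnum\value{section}=0 0\else\Roman{section}\fi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\E{\mathbf{E}}
\newcommand\Prob{\mathbf{P}}
\newcommand\PP{\mathcal{P}}
\newcommand\CC{\mathcal{C}}
\newcommand\GG{\mathcal{G}}
\newcommand\dd{\,\mathrm{d}}

\title{Rough curves in Wasserstein space:\\ a superposition principle with the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\mu_t)$ be a càdlàg curve of probability measures on $\R^d$, of bounded $r$-variation for the Wasserstein distance $W_p$. We prove that it is the family of marginals of a process whose paths are almost surely of bounded $q$-variation for every
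$$q>q_*=r+d\,(r/p-1)_+ .$$
For all $d\geq1$, $1\leq p<\infty$ and $r>1$, this can fail at $q=q_*$. No compatibility between optimal couplings is assumed, and neither is Kolmogorov's condition $r<p$. For continuous curves the process can be chosen as a measurable and nonanticipating function of the curve. When $r<p$ the result holds in every complete separable metric space, with a moment estimate. We also construct a compact-valued $1/r$-Hölder map with no selection of bounded $r$-variation.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction and notations}
\subsection{Introduction}

To lift a curve $(\mu_t)_{t\in[0,1]}$ of probability measures is to find a process $X$ with
\begin{equation}
X_t\sim\mu_t\quad\text{for all }t\in[0,1].\tag{L}\label{lift}
\end{equation}
A \emph{superposition principle} asserts that, if the curve is regular for the Wasserstein distance $W_p$, then \eqref{lift} has a solution with regular paths. It turns an evolution of densities into a motion of particles, and is a basic tool in optimal transport \cite[Ch.\,8]{AGS}. Curves produced by stochastic models, such as conditional laws given a common noise, are usually not of bounded variation. They are $\gamma$-Hölder for some $\gamma<1$, hence of bounded $r$-variation with $r=1/\gamma$. We ask how regular the particles can be for such a curve.

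If no regularity is requested, the theorem of Blumenthal and Corson \cite{BC} on totally disconnected parameter spaces yields càdlàg lifts of continuous curves; see \cite{PR} for continuous lifts on the line. The quantitative results form two groups.

\smallskip
\textit{Curves of bounded variation.}
For $p>1$, Ambrosio, Gigli and Savaré \cite{AGS}, and Lisini \cite{Lis} in metric spaces, lift $p$-absolutely continuous curves to absolutely continuous paths. Abedi, Li and Schultz \cite{ALS1,ALS2} treat curves of bounded variation for $W_1$, whose lifts may have to jump. Lisini's construction glues optimal couplings between consecutive times of a fine subdivision. It bounds a large increment by the sum of the small ones, and so gives no uniform estimate when $r>1$.

\smallskip
\textit{Compatible curves.}
Abedi \cite{Ab1,Ab2} studies fractional Sobolev and Hölder curves, deterministic or random. A $\gamma$-Hölder curve has a continuous lift, of bounded $q$-variation for every $q>1/\gamma$, under two hypotheses:
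\begin{itemize}
\item Kolmogorov's condition $\gamma p>1$.
\item \emph{Compatibility}: any finitely many of the $\mu_t$ have a coupling whose two-dimensional marginals are all optimal. This is automatic on the line and very restrictive in higher dimension.
\end{itemize}
In \cite[\S\,1.1]{Ab1} he asks whether compatibility can be removed. He shows that it cannot be, within continuous paths of finite fractional Sobolev energy, and points to nonlinear filtering as a setting where this is an obstacle. As far as we know, it has remained open whether a general Hölder curve has a lift of bounded $q$-variation for any $q$ at all.

\smallskip
We settle this problem by finding the exact range of $q$.
\begin{itemize}
\item In $\R^d$, every càdlàg curve of bounded $r$-variation has a lift of bounded $q$-variation for all $q>q_*=r+d(r/p-1)_+$. Both hypotheses above are thus removed, at the price of jumps, which cannot be avoided. The dimension enters exactly when $r>p$.
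\item For every $d$, every $p<\infty$ and every $r>1$, the statement is false at $q=q_*$.
\item For continuous curves, a single measurable and nonanticipating rule gives such a lift for all $r$ at once. In particular, adapted measure-valued processes have adapted particle representations with this regularity.
\item For $r<p$, the result is independent of the underlying metric space and comes with a moment estimate.
\end{itemize}

The idea comes from nonconvex Young differential inclusions. Bailleul, Brault and Coutin \cite{BBC} and Benichou \cite{Ben} choose the value of a selection at a dyadic time close to its value at a coarser dyadic time, the \emph{ancestor}, instead of the preceding time. This creates jumps, but they can be counted scale by scale, which bounds the $q$-variation. An earlier form of the scheme is in \cite[p.\,112]{AC}, and \cite{Ben} makes it measurable in the data. For $r<p$ it suffices to replace nearest points by optimal couplings. For $r\geq p$ the largest increment at a given scale is no longer controlled. We then refine the scale in space: the position of a particle on a grid is chosen next to its position on the coarser grid, and each site is updated on its own clock. Ancestors in time serve to count the updates.

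Three further ingredients are borrowed. Approximating a family of measures from below by locally constant ones is in the spirit of \cite{BC}. Sampling through nested grids with shared randomness is a known way to couple many measures, see for instance \cite{LA}. The restart in \eqref{rule} is the splitting of Doeblin and Nummelin \cite{Num}.

The remaining sections have the following roles.
\begin{itemize}
\item Section \ref{secmain} contains the statements.
\item Section \ref{sectools} proves an $L^p$ form of the ancestor estimate and a reparametrization lemma.
\item Section \ref{secproof} constructs the lift in $\R^d$. Section \ref{secother} treats metric spaces and the counterexamples. Appendix \ref{apx} collects what we need about B-splines.
\end{itemize}

\subsection{Notations}

\textit{General notations.} We write $z_+=\max(z,0)$. For a real vector $v$ indexed by $\Z^d$ we write $\|v\|=\sum_i|v_i|$. The letter $C$ denotes constants which may change from line to line. They never depend on the time or on the scale $k$.

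\smallskip
\textit{Paths and $q$-variation.} Paths are defined on $[0,1]$. For a path $x$ in a metric space $(S,\rho)$ and $q\geq1$,
$$V_q(x)=\sup_{t_0<\dots<t_m}\Big(\sum_{l=1}^m\rho(x_{t_{l-1}},x_{t_l})^q\Big)^{1/q}.$$
This quantity is nonincreasing in $q$, and it does not increase under a nondecreasing change of time. For càdlàg paths rational times suffice, so $V_q$ is measurable. A \emph{step path} is a càdlàg path which has finitely many jumps and is constant between them. If a step path $x$ in a normed space takes successively the values $z_1,\dots,z_m$, Minkowski's inequality gives
\begin{equation}\label{step}
V_q(x)\leq2\Big(\sum_{l=1}^m|z_l|^q\Big)^{1/q}.
\end{equation}

\textit{Wasserstein spaces.} Let $S$ be complete and separable and $1\leq p<\infty$. The set $\PP_p(S)$ of Borel probability measures with finite moment of order $p$ carries the distance
$$W_p(\mu,\nu)=\inf\big\{\|\rho(Y,Y')\|_{L^p}:Y\sim\mu,\ Y'\sim\nu\big\}.$$
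The infimum is attained, and $\PP_p(S)$ is complete and separable \cite[Th.\,4.1 and 6.18]{Vil}. The same formula defines $W_\infty$, and $W_p$ is nondecreasing in $p$. Continuity and variation of curves in $\PP_p(S)$ refer to $W_p$.

\smallskip
\textit{Dyadic numbers.} Let $D$ be the set of dyadic numbers of $[0,1)$. Following \cite{BBC,Ben}, the \emph{order} of $t\in D$ is the least $n\geq0$ such that $2^nt$ is an integer. If $n\geq1$, the \emph{ancestor} of $t$ is $a(t)=t-2^{-n}$. It has a smaller order.

\smallskip
\textit{Sampling.} Fix an enumeration of $\Z^d$. For a probability vector $\pi$ on $\Z^d$ and $u\in(0,1)$, let $\Gamma(\pi,u)$ be the first site at which the partial sums of $\pi$ reach $u$. If $U$ is uniform on $(0,1)$, then $\Gamma(\pi,U)\sim\pi$. If $\pi$ and $\pi'$ are carried by a common set of $L$ sites, then
\begin{equation}\label{sample}
\Prob\big(\Gamma(\pi,U)\ne\Gamma(\pi',U)\big)\leq L\,\|\pi-\pi'\|,
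\end{equation}
since $U$ must fall between two corresponding partial sums.

\section{Main results}\label{secmain}
\subsection{The superposition principle and its sharp exponent}

\begin{defn}[lift]
A \emph{lift} of a curve $\mu$ of probability measures on $S$ is a process with càdlàg paths in $S$ that satisfies \eqref{lift}.
\end{defn}

Given an integer $d\geq1$ and real numbers $p,r\geq1$, set
$$q_*=r+d\Big(\frac rp-1\Big)_+.$$

\begin{thm}[existence]\label{thexist}
Every càdlàg curve $\mu:[0,1]\to\PP_p(\R^d)$ with $V_r(\mu)<\infty$ has a lift $X$ such that, almost surely, $V_q(X)<\infty$ for all $q>q_*$.
\end{thm}

\begin{thm}[optimality]\label{thsharp}
Let $d\geq1$, $1\leq p<\infty$ and $r>1$. There is a $1/r$-Hölder curve $\mu:[0,1]\to\PP_p([0,1]^d)$ such that every lift $X$ of $\mu$ satisfies
$$\Prob\big(V_{q_*}(X)=\infty\big)\geq3/8.$$
\end{thm}

So, for $r>1$, all càdlàg curves of bounded $r$-variation lift to paths of bounded $q$-variation if and only if $q>q_*$. For $r=1$ we have $q_*=1$, and this exponent is attained \cite{ALS1}.

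\begin{rk}
When $r>p$, no bound on $\E V_q(X)^q$ is possible, whatever $q$. Take $\mu_t=(1-f(t))\delta_0+f(t)\delta_1$, where $f:[0,1]\to[0,1]$ is $p/r$-Hölder and of unbounded variation. This curve is $1/r$-Hölder in $\PP_p(\R)$. For any lift, $V_q(X)^q$ is the number of jumps, whose mean is at least $V_1(f)=\infty$.
\end{rk}

We turn to the dependence on the curve. Let $\CC$ be the set of continuous curves in $\PP_p(\R^d)$, and let $\GG_t$ be the $\sigma$-algebra on $\CC$ generated by the maps $\mu\mapsto\mu_s$, $s\leq t$.

\begin{thm}[nonanticipating lift]\label{thcausal}
Fix $d$ and $p$. There are a probability space $(\Xi,\mathcal A,\Prob)$ and a map $X$ from $\CC\times\Xi$ to the càdlàg paths in $\R^d$ with the following properties.
\begin{enumerate}
\item[(i)] For every $t$, the map $X_t$ is $\GG_t\otimes\mathcal A$-measurable.
\item[(ii)] For every $\mu\in\CC$, the process $X(\mu,\cdot)$ is a lift of $\mu$.
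\item[(iii)] For every $r\geq1$ and every $\mu\in\CC$ with $V_r(\mu)<\infty$, almost surely $V_q(X(\mu,\cdot))<\infty$ for all $q>q_*$.
\end{enumerate}
\end{thm}

Suppose for instance that $\mu$ is an adapted process on $(\Omega,\mathcal F,(\mathcal F_t))$, with continuous paths of bounded $r$-variation in $\PP_p(\R^d)$. On the product space $\Omega\times\Xi$, the process $X(\mu(\omega),\xi)$ is adapted to $(\mathcal F_t\otimes\mathcal A)$. By Fubini's theorem, the conditional law of $X_t$ given $\mathcal F_t$, or given $\mathcal F$, is $\mu_t$, and the paths are almost surely of bounded $q$-variation for $q>q_*$.

\smallskip
Under Kolmogorov's condition the underlying space plays no role.

\begin{thm}[metric spaces]\label{thmetric}
Let $S$ be a complete separable metric space and $1\leq r<p<\infty$. Every càdlàg curve $\mu:[0,1]\to\PP_p(S)$ with $V_r(\mu)<\infty$ has a lift $X$ such that, for all $r<q\leq p$,
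$$\big(\E V_q(X)^p\big)^{1/p}\leq\frac{6}{2^{1/r-1/q}-1}\,V_r(\mu).$$
\end{thm}

For $r>p$, on the contrary, letting $d\to\infty$ in Theorem \ref{thsharp} shows that no exponent $q$ works for all curves over an infinite-dimensional Hilbert space.

\subsection{Obstructions for \texorpdfstring{$p=\infty$}{p = infinity}, and selections of set-valued maps}

Even regularity for $W_\infty$ does not remove the jumps or the loss in the exponent.

\begin{prop}\label{pjump}
There is a curve of probability measures on the unit circle of $\R^2$ which is $\gamma$-Hölder for $W_\infty$ for every $\gamma<1$, and which has no lift with continuous paths.
\end{prop}

\begin{thm}\label{thsel}
Let $r>1$. There is a curve $\mu$ of compactly supported probability measures on $\R^2$ such that $\mu$ is $1/r$-Hölder for $W_\infty$, the map $F(t)=\operatorname{supp}\mu_t$ is $1/r$-Hölder for the Hausdorff distance, and $V_r(f)=\infty$ for every selection $f$ of $F$.
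\end{thm}

Proposition \ref{pjump} is a measure-valued relative of the Hölder set-valued map without continuous selection in \cite[Prop.\,8.2]{CG}. The question of selections of bounded $r$-variation goes back to \cite[Rk.\,8.1]{CG}. Every exponent $q>r$ is obtained in \cite{BBC,Ben}, and Theorem \ref{thsel} shows that the remaining case $q=r$ is false.

\section{An ancestor estimate in \texorpdfstring{$L^p$}{Lp}}\label{sectools}

In this section $B$ is a separable Banach space. The first lemma is an integrated version of the variation estimate of \cite{BBC,Ben}. Its hypothesis involves only the pairs $(a(t),t)$. These form a tree, so a coupling can be prescribed on each of them.

\begin{lem}\label{lemanc}
Let $1\leq r<q\leq p<\infty$. Let $(Y_t)_{t\in D}$ be measurable maps from a measure space to $B$ such that $\|Y_t-Y_{a(t)}\|_{L^p}\leq H2^{-n/r}$ for every $t$ of order $n\geq1$. Set $Y^n_t=Y_{2^{-n}\lfloor2^nt\rfloor}$ for $t<1$, and $Y^n_1=Y^n_{1-}$. Then, almost everywhere, $Y^n$ converges uniformly to a càdlàg path $\overline Y$, and
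$$\big\|V_q(\overline Y)\big\|_{L^p}\leq\frac{2H}{2^{1/r-1/q}-1}.$$
\end{lem}

\begin{proof}
The step path $Y^n-Y^{n-1}$ takes alternately the value $0$ and the values $Y_t-Y_{a(t)}$, with $t$ of order $n$. There are fewer than $2^n$ such $t$. By \eqref{step} and Hölder's inequality,
$$V_q(Y^n-Y^{n-1})\leq2\cdot2^{n(1/q-1/p)}\Big(\sum_{t\text{ of order }n}|Y_t-Y_{a(t)}|^p\Big)^{1/p}.$$
The $L^p$ norm of the right-hand side is at most $2H2^{-n(1/r-1/q)}$, and these numbers sum over $n\geq1$ to the stated bound. Since $Y^n-Y^{n-1}$ vanishes at $0$, its uniform norm is at most its $q$-variation. This gives the uniform convergence. As $Y^0$ is constant, $V_q(\overline Y)\leq\sum_nV_q(Y^n-Y^{n-1})$.
\end{proof}

The second lemma adapts the classical factorization of \cite[\S\,3]{CG}.

\begin{lem}\label{lemrep}
Let $\mu:[0,1]\to\PP_p(B)$ be càdlàg with $V=V_r(\mu)<\infty$. Then $\mu=\nu\circ\lambda$, where $\lambda:[0,1]\to[0,1]$ is nondecreasing and càdlàg, and $\nu:[0,1]\to\PP_p(B)$ satisfies $W_p(\nu_s,\nu_t)\leq3V|t-s|^{1/r}$.
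\end{lem}

\begin{proof}
We may assume $V>0$. Let $g(t)=V_r(\mu|_{[0,t]})^r/V^r$, so that $W_p(\mu_s,\mu_t)^r\leq V^r(g(t)-g(s))$ for $s\leq t$. Set $\lambda(t)=g(t+)$ for $t<1$ and $\lambda(1)=1$. By right-continuity of $\mu$, the same inequality holds with $\lambda$ in place of $g$. Thus $\nu_{\lambda(t)}=\mu_t$ defines a $1/r$-Hölder map of constant $V$ on the range of $\lambda$. By completeness it extends to the closure $A$ of this range.

Take $\nu$ constant on $[0,\min A]$. On a gap $(s,t)$ of $A$, let $\nu_{(1-u)s+ut}$ be the law of $(1-u)Y+uY'$, where $(Y,Y')$ is an optimal coupling of $\nu_s$ and $\nu_t$. The Hölder constant is at most $V$ on $A$ and on the closure of each gap, hence at most $3V$ on $[0,1]$.
\end{proof}

\section{Proof of the existence results in \texorpdfstring{$\R^d$}{Rd}}\label{secproof}

Subsection \ref{sscont} proves Theorem \ref{thcausal}, using one estimate which is postponed to Subsection \ref{ssest}. Theorem \ref{thexist} follows by a change of time in Subsection \ref{ssgen}.

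Fix an integer $n\geq p$ and let $\varphi$ be the tensor B-spline of degree $n$. It is nonnegative and vanishes outside $(0,n+1)^d$. For $k\geq1$ and $i\in\Z^d$ set $\varphi^k_i(x)=\varphi(2^kx-i)$. By Appendix \ref{apx}, there are numbers $c_l\geq0$, vanishing outside $I=\{0,\dots,n+1\}^d$, such that
\begin{equation}\label{spline}
\sum_i\varphi^k_i=1,\qquad\varphi^k_i=\sum_jc_{j-2i}\,\varphi^{k+1}_j,\qquad\sum_ic_{j-2i}=1,\qquad\sum_lc_l=2^d.
\end{equation}
For $\mu\in\CC$ we define
$$m^k_i(t)=\int\varphi^k_i\dd\mu_t,\qquad b_k=2^{-kd},\qquad w^k_i(t)=m^k_i(t)+b_k.$$
These functions are continuous in $t$, the vector $m^k(t)$ is a probability vector, and
\begin{equation}\label{refine}
w^k_i=\sum_jc_{j-2i}\,w^{k+1}_j.
\end{equation}

\subsection{Continuous curves}\label{sscont}

We first replace $m^k$ by a step path lying slightly below it. Set
$$\varepsilon_k=k^{-3d-3},\qquad\delta_k=\tfrac12(\varepsilon_k-\varepsilon_{k+1}),$$
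so that $(k+1)^{-3d-4}\leq\delta_k\leq1/2$. The \emph{update times} of the site $i$ at scale $k$ are $\tau_0=0$ and
$$\tau_{l+1}=\inf\big\{t>\tau_l:|\log w^k_i(t)-\log w^k_i(\tau_l)|=\delta_k\big\},$$
with $\inf\emptyset=\infty$. Only finitely many of them are finite, by uniform continuity of $\log w^k_i$. Define
\begin{equation}\label{defsigma}
\sigma^k_i(t)=\big(e^{-\varepsilon_k+\delta_k}\,w^k_i(\tau_l)-b_k\big)_+\qquad\text{for }\tau_l\leq t<\tau_{l+1}.
\end{equation}

\begin{prop}[approximate marginals]\label{pmarg}
Let $\mu\in\CC$.
\begin{enumerate}
\item[(i)] Each $\sigma^k$ is a step path of finitely supported vectors, and $\sigma^k(t)$ is a $\GG_t$-measurable function of $\mu$.
\item[(ii)] We have $0\leq\sigma^k_i\leq m^k_i$. There is $k_0=k_0(\mu)\geq2$ such that $\|\sigma^k(t)\|\geq1-k^{-2}$ for all $k\geq k_0$ and all $t$.
\item[(iii)] We have $\sigma^k_i\leq S^k_i$, where $S^k_i=\sum_jc_{j-2i}\,\sigma^{k+1}_j$.
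\item[(iv)] If $V_r(\mu)<\infty$, then $\sum_t\|\sigma^k(t)-\sigma^k(t-)\|=O(2^{kq})$ for every $q>q_*$.
\end{enumerate}
\end{prop}

\begin{proof}
In \eqref{defsigma} the ratio $w^k_i(\tau_l)/w^k_i(t)$ lies between $e^{-\delta_k}$ and $e^{\delta_k}$. Hence, at all times,
\begin{equation}\label{sandwich}
\big(e^{-\varepsilon_k}w^k_i-b_k\big)_+\leq\sigma^k_i\leq\big(e^{-\varepsilon_{k+1}}w^k_i-b_k\big)_+.
\end{equation}
Let $M=\sup_t\int|x|\dd\mu_t$, which is finite by continuity.

(i) By Markov's inequality, $\sup_tm^k_i(t)<\min(\delta_k,\varepsilon_{k+1})\,b_k$ for all but finitely many $i$. Such a site has $\tau_1=\infty$, and $\sigma^k_i=0$ by \eqref{sandwich}. This proves the first assertion. By induction the $\tau_l$ are stopping times of $(\GG_t)$, since $\tau_{l+1}$ is the hitting time of a closed set by the continuous adapted process $\log w^k_i(t)-\log w^k_i(t\wedge\tau_l)$. Measurability then follows from \eqref{defsigma}.

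(ii) By \eqref{sandwich} we have $\sigma^k_i\leq m^k_i$ and
$$m^k_i-\sigma^k_i\leq\min(m^k_i,\varepsilon_kw^k_i)\leq\varepsilon_km^k_i+\min(m^k_i,\varepsilon_kb_k).$$
Let $R=k^3$. The support of $\varphi^k_i$ meets the ball $\{|x|\leq R\}$ for at most $C2^{kd}R^d$ sites. The sum of $m^k_i$ over the other sites is at most $M/R$. Therefore
$$1-\|\sigma^k(t)\|\leq\varepsilon_k+CR^d\varepsilon_k+M/R\leq(1+C+M)k^{-3},$$
which is at most $k^{-2}$ for large $k$.

(iii) The lower bound in \eqref{sandwich} at scale $k+1$, together with \eqref{refine}, gives
$$S^k_i\geq e^{-\varepsilon_{k+1}}w^k_i-2^db_{k+1}=e^{-\varepsilon_{k+1}}w^k_i-b_k.$$
As $S^k_i\geq0$, the upper bound in \eqref{sandwich} at scale $k$ concludes.

(iv) This is Lemma \ref{lemest} below.
\end{proof}

Now we build the particles. Set $\pi^k_t=\sigma^k(t)/\|\sigma^k(t)\|$, or the Dirac mass at $0$ if $\sigma^k(t)=0$. Define a Markov kernel on $\Z^d$ by
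$$K^k_t(i,j)=\frac{c_{j-2i}\,\sigma^{k+1}_j(t)}{S^k_i(t)},$$
where $K^k_t(i,\cdot)$ is the Dirac mass at $2i$ if $S^k_i(t)=0$. In both cases $K^k_t(i,\cdot)$ is carried by $2i+I$.

Call $(k,t)$ \emph{good} if $k\geq2$ and $\|\sigma^k(t)\|\geq1-k^{-2}$. In that case $\sigma^{k+1}(t)\neq0$ by Proposition \ref{pmarg}(iii). The same item, \eqref{spline} and $\|\sigma^{k+1}(t)\|\leq1$ give
$$(1-k^{-2})\,(\pi^k_tK^k_t)(j)\leq\sum_{i:\,\sigma^k_i(t)>0}\frac{\sigma^k_i(t)}{S^k_i(t)}\,c_{j-2i}\,\sigma^{k+1}_j(t)\leq\sigma^{k+1}_j(t)\leq\pi^{k+1}_t(j).$$
So for good $(k,t)$ a probability vector $\zeta^k_t$ is defined by
\begin{equation}\label{split}
\pi^{k+1}_t=(1-k^{-2})\,\pi^k_tK^k_t+k^{-2}\,\zeta^k_t.
\end{equation}

Let $(U_k)_{k\geq0}$ and $(U'_k)_{k\geq1}$ be independent uniform variables with values in $(0,1)$. By the Borel--Cantelli lemma, almost surely $U'_k>k^{-2}$ for all large $k$. We take for $\Xi$ this event of full probability. Set $Z^1_t=\Gamma(\pi^1_t,U_0)$ and
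\begin{equation}\label{rule}
Z^{k+1}_t=\begin{cases}
\Gamma\big(K^k_t(Z^k_t,\cdot),U_k\big)&\text{if $(k,t)$ is good and }U'_k>k^{-2},\\
\Gamma(\zeta^k_t,U_k)&\text{if $(k,t)$ is good and }U'_k\leq k^{-2},\\
\Gamma(\pi^{k+1}_t,U_k)&\text{if $(k,t)$ is not good.}
\end{cases}
\end{equation}
Finally let $X^k_t=2^{-k}Z^k_t$. In the first case of \eqref{rule}, $Z^k_t$ acts as the ancestor of $Z^{k+1}_t$. In the two others the particle restarts. The variables $U'_k$ do not depend on $t$, so one application of the Borel--Cantelli lemma has dealt with the restarts at all times together.

\begin{prop}[approximate lifts]\label{plift}
Let $\mu\in\CC$.
\begin{enumerate}
\item[(i)] Each $Z^k$ is a step path. The map $Z^k_t$ is $\GG_t\otimes\mathcal A$-measurable, and $Z^k_t\sim\pi^k_t$.
\item[(ii)] At every point of $\Xi$ there is $\kappa<\infty$ such that $\sup_t|X^{k+1}_t-X^k_t|\leq C2^{-k}$ for $k\geq\kappa$.
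\item[(iii)] If $V_r(\mu)<\infty$ and $q>q_*$, the number $N_k$ of jumps of $Z^k$ is almost surely $O(2^{kq})$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) This follows by induction from Proposition \ref{pmarg}(i) and \eqref{split}, because $Z^k$ is independent of $(U_k,U'_k)$.

(ii) Choose $\kappa\geq k_0$ such that $U'_k>k^{-2}$ for all $k\geq\kappa$. For these $k$ the first case of \eqref{rule} applies at all times, so $Z^{k+1}_t-2Z^k_t\in I$.

(iii) For $k\geq k_0$ let $J_k$ be the number of times $t\in(0,1]$ such that
$$\Gamma\big(K^k_t(Z^k_t,\cdot),U_k\big)\neq\Gamma\big(K^k_{t-}(Z^k_t,\cdot),U_k\big).$$
If $k\geq\kappa$, a jump of $Z^{k+1}$ occurs at a jump of $Z^k$ or at one of these times. Thus
\begin{equation}\label{count}
N_{k+1}\leq N_k+J_k\qquad(k\geq\kappa).
\end{equation}
The times counted by $J_k$ are among the jump times of $\sigma^{k+1}$, which form a finite deterministic set. Let $t$ be one of them and let $i$ satisfy $\sigma^k_i(t)>0$. For nonnegative vectors $v\neq0$ and $v'$,
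$$\Big\|\frac v{\|v\|}-\frac{v'}{\|v'\|}\Big\|\leq\frac{2\|v-v'\|}{\|v\|}.$$
This remains true for $v'=0$, with any probability vector in place of $v'/\|v'\|$. Hence
$$\big\|K^k_t(i,\cdot)-K^k_{t-}(i,\cdot)\big\|\leq\frac2{S^k_i(t)}\sum_jc_{j-2i}\,\big|\sigma^{k+1}_j(t)-\sigma^{k+1}_j(t-)\big|.$$
On the other hand $\Prob(Z^k_t=i)\leq2\sigma^k_i(t)\leq2S^k_i(t)$, which cancels the denominator. Using \eqref{sample}, the independence of $Z^k$ and $U_k$, and $\sum_ic_{j-2i}=1$, we get
$$\E J_k\leq4(n+2)^d\sum_t\|\sigma^{k+1}(t)-\sigma^{k+1}(t-)\|.$$
Proposition \ref{pmarg}(iv), applied with an exponent strictly between $q_*$ and $q$, shows that $\sum_k2^{-kq}\,\E J_k<\infty$. So $J_k=O(2^{kq})$ almost surely. As $N_\kappa$ is finite, \eqref{count} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcausal}]
By Proposition \ref{plift}(ii), at every point of $\CC\times\Xi$ the step paths $X^k$ converge uniformly. Their limit $X$ is càdlàg, and $X_t$ is $\GG_t\otimes\mathcal A$-measurable. The construction involves only $d$ and $p$.

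Fix $\mu\in\CC$. For $k\geq k_0$ we have $\|\pi^k_t-m^k(t)\|\leq2k^{-2}$. If $f$ is bounded and Lipschitz, then
$$\Big|\sum_im^k_i(t)f(2^{-k}i)-\int f\dd\mu_t\Big|\leq\int\sum_i\varphi^k_i(x)\,|f(2^{-k}i)-f(x)|\dd\mu_t(x)\leq C2^{-k}\operatorname{Lip}f.$$
So the law of $X^k_t$ converges weakly to $\mu_t$, and $X$ is a lift.

Suppose finally that $V_r(\mu)<\infty$, and let $q_*<q'<q$. By \eqref{step} and Proposition \ref{plift}, almost surely and for $k\geq\kappa$,
$$V_q(X^{k+1}-X^k)\leq C2^{-k}(N_k+N_{k+1}+1)^{1/q}=O\big(2^{-k(1-q'/q)}\big).$$
This is summable and $X^\kappa$ is a step path, so $V_q(X)<\infty$. We conclude by letting $q$ decrease to $q_*$ along a sequence.
\end{proof}

\subsection{Estimate on the updates}\label{ssest}

Here we bound the total mass moved by the updates at one scale. The dimension enters the exponent only through the lower bound $w^k_i\geq b_k$.

\begin{lem}\label{lemest}
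Let $\mu\in\CC$ with $V_r(\mu)<\infty$, and set $p_0=\min(p,r)$. For every $\alpha>r$,
$$\sum_t\|\sigma^k(t)-\sigma^k(t-)\|\leq C\,\delta_k^{-\alpha}\,2^{k(\alpha+d(\alpha/p_0-1))}\,V_r(\mu)^\alpha.$$
In particular the left-hand side is $O(2^{kq})$ for every $q>q_*$.
\end{lem}

\begin{proof}
Fix $k$. For a probability measure $\nu$ set $u_i(\nu)=(\int\varphi^k_i\dd\nu+b_k)^{1/p_0}$. This is the norm in $L^{p_0}(\nu)$ of $g_i=(\varphi^k_i+b_k)^{1/p_0}$. The function $\varphi^{1/p_0}$ is Lipschitz by Appendix \ref{apx}, and $z\mapsto(z^{p_0}+b_k)^{1/p_0}$ is $1$-Lipschitz on $[0,\infty)$. So $g_i$ is $C2^k$-Lipschitz. For given $x$ and $y$, we have $g_i(x)\neq g_i(y)$ for at most $2(n+1)^d$ sites. If $(Y,Y')$ is an optimal coupling of $\nu$ and $\nu'$ for $W_p$, it follows that
\begin{equation}\label{lipu}
\sum_i|u_i(\nu)-u_i(\nu')|^{p_0}\leq\E\sum_i|g_i(Y)-g_i(Y')|^{p_0}\leq\big(C2^kW_p(\nu,\nu')\big)^{p_0}.
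\end{equation}

Write $\mu=\nu\circ\lambda$ as in Lemma \ref{lemrep}. Since $\alpha>p_0$, \eqref{lipu} implies
$$\Big(\sum_i|u_i(\nu_t)-u_i(\nu_s)|^\alpha\Big)^{1/\alpha}\leq C2^kV_r(\mu)\,|t-s|^{1/r}.$$
Apply Lemma \ref{lemanc} on $\Z^d$ with the counting measure, to $Y_t(i)=u_i(\nu_t)$, with both of its exponents $p$ and $q$ equal to $\alpha$. By continuity the limit path is $t\mapsto u_i(\nu_t)$. After composing with $\lambda$ we obtain
\begin{equation}\label{sumvar}
\sum_iV_\alpha\big((w^k_i)^{1/p_0}\big)^\alpha\leq C2^{k\alpha}V_r(\mu)^\alpha.
\end{equation}

Fix a site $i$, write $w=w^k_i$, and let $\tau_l\leq1$ be an update time with $l\geq1$. Then $w(\tau_{l-1})=e^{\pm\delta_k}w(\tau_l)$. So the jump of $\sigma^k_i$ at $\tau_l$ is at most $(e^{\delta_k}-1)w(\tau_l)\leq w(\tau_l)$ in absolute value, while
$$\big|w(\tau_l)^{1/p_0}-w(\tau_{l-1})^{1/p_0}\big|^\alpha\geq\Big(\frac{\delta_k}{2p_0}\Big)^\alpha w(\tau_l)^{\alpha/p_0}\geq\Big(\frac{\delta_k}{2p_0}\Big)^\alpha b_k^{\alpha/p_0-1}\,w(\tau_l).$$
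Summing over $l$ and $i$ and using \eqref{sumvar} gives the estimate. For the last assertion, $\delta_k^{-\alpha}$ grows polynomially in $k$, and $\alpha+d(\alpha/p_0-1)$ tends to $q_*$ as $\alpha$ decreases to $r$.
\end{proof}

\subsection{General case}\label{ssgen}

\begin{proof}[Proof of Theorem \ref{thexist}]
Write $\mu=\nu\circ\lambda$ as in Lemma \ref{lemrep}. Then $\nu\in\CC$ and $V_r(\nu)\leq3V_r(\mu)$. Let $Y$ be the lift of $\nu$ given by Theorem \ref{thcausal}, and set $X=Y\circ\lambda$. This process is càdlàg because $\lambda$ is nondecreasing and càdlàg. It satisfies $X_t\sim\mu_t$ and $V_q(X)\leq V_q(Y)$.
\end{proof}

\section{Other proofs}\label{secother}
\subsection{Metric spaces}

\begin{proof}[Proof of Theorem \ref{thmetric}]
Embed $S$ isometrically as a closed subset of a separable Banach space $B$, and write $\mu=\nu\circ\lambda$ as in Lemma \ref{lemrep}. List $D$ by increasing order. Draw $Y_0$ with law $\nu_0$. Then draw each $Y_t$ conditionally on $Y_{a(t)}$, so that $(Y_{a(t)},Y_t)$ is an optimal coupling of $\nu_{a(t)}$ and $\nu_t$.

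Lemma \ref{lemanc} applies with $H=3V_r(\mu)$, for every $q\in(r,p]$. As $\nu$ is continuous, the limit $\overline Y$ is a lift of $\nu$. So $X=\overline Y\circ\lambda$ is càdlàg and satisfies \eqref{lift} and the estimate. Almost surely it lies in $S$ at all rational times. Since $S$ is closed, all its values and left limits then lie in $S$.
\end{proof}

\subsection{Optimality of the exponent}

We shall use twice the following fact. If $r>1$ and $0<h_{k+1}\leq h_k/2$, then
\begin{equation}\label{geom}
\sum_kh_k^{1/r}\min(1,u/h_k)\leq Cu^{1/r}\qquad(u\geq0).
\end{equation}
Indeed the terms with $h_k\leq u$, and those with $h_k>u$, are dominated by two geometric series.

The curve of Theorem \ref{thsharp} is a perturbation of Lebesgue measure. At each scale small cubes collapse to their centres in turn, along a front which sweeps the unit cube again and again. A particle must meet the front during each sweep, and is then likely to be displaced within a short time.

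\begin{proof}[Proof of Theorem \ref{thsharp}]
Write $q=q_*$ and $\theta=(1-r/p)_+<1$.

\smallskip
\textit{Parameters.} Choose powers of two $(n_k)_{k\geq1}$ with
$$\sum_k1/n_k\leq1/8\qquad\text{and}\qquad\sum_kn_k^{-\theta}=\infty.$$
Set $\ell_0=h_0=1$. Given a negative power of two $\ell_k$, let $G_k=n_k$ if $r<p$, and $G_k=\ell_k^{-d}$ if $r\geq p$. Let $h_k$ be the power of two such that $h_k\leq(\ell_kG_k^{-1/p})^r<2h_k$, and let $H_k=G_kh_k$. In both cases
\begin{equation}\label{cycle}
H_k\leq G_k^{1-r/p}\ell_k^r=n_k^\theta\,\ell_k^q.
\end{equation}
We can therefore choose $\ell_k$ inductively, so small that
$$\ell_k\leq\ell_{k-1},\qquad\ell_k\leq\frac1{4n_k},\qquad H_k\leq\frac{h_{k-1}}{4n_k}.$$

\textit{The curve.} Divide $Q_0=[0,1)^d$ into half-open dyadic cubes of side $\ell_k$, the \emph{$k$-cubes}. List them by nondecreasing first coordinate, and cut the list into $G_k$ consecutive groups of equal size. Divide the time interval $[0,1)$ into half-open dyadic intervals in three ways: \emph{$k$-cycles} of length $H_k$, \emph{$k$-windows} of length $H_k/n_k$, and \emph{$k$-slots} of length $h_k$.

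During the $l$-th slot of each $k$-cycle, the cubes of the $l$-th group are \emph{called}. So the cubes called during the $j$-th window of a cycle fill the slab
$$A_j=\{x\in Q_0:(j-1)/n_k\leq x_1<j/n_k\}.$$
A called $k$-cube is \emph{active} unless it lies in a $k'$-cube, $k'<k$, which is called at the same time. Each $k$-cycle lies in a single $k'$-slot for every $k'<k$, so this status is constant during a $k$-slot. At any time, the active cubes of all scales are pairwise disjoint.

If $x$ lies in a $k$-cube $Q$ which is active at time $t$, with centre $x_Q$, set
$$\Delta_k(t,x)=2\operatorname{dist}(t/h_k,\Z)\,(x_Q-x).$$
Otherwise set $\Delta_k(t,x)=0$. Let $\Phi_t(x)=x+\sum_k\Delta_k(t,x)$, where at most one term of the sum is nonzero. We define $\mu_t$ as the image under $\Phi_t$ of Lebesgue measure on $Q_0$.

The called $k$-cubes have total volume $1/G_k$, and $\ell_kG_k^{-1/p}\leq(2h_k)^{1/r}$. So, as a path in $L^p(Q_0)$, $\Delta_k$ is bounded by $Ch_k^{1/r}$ and is $Ch_k^{1/r-1}$-Lipschitz on each slot. It vanishes at the ends of the slots. Hence
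$$W_p(\mu_s,\mu_t)\leq\|\Phi_t-\Phi_s\|_{L^p}\leq C\sum_kh_k^{1/r}\min(1,|t-s|/h_k),$$
and $\mu$ is $1/r$-Hölder by \eqref{geom}.

\smallskip
\textit{One cycle.} Let $X$ be a lift of $\mu$, and $\eta=1/(32d)$. Say that a $k$-window is \emph{large} if the oscillation of $X$ on its closure is at least $\eta\ell_k$. We claim that every $k$-cycle contains a large window with probability at least $1/2$.

Fix a $k$-cycle, and let $t_0<\dots<t_{n_k}$ be the endpoints of its windows. Let $B$ be the union of the $k'$-cubes, $k'<k$, called during this cycle. Its volume is at most $\sum_{k'}1/G_{k'}\leq1/8$. Let $E$ be the set of points of $Q_0\setminus B$ at distance more than $\eta\ell_k$ from the centre and from the boundary of their $k$-cube. The volume of $Q_0\setminus E$ is at most $1/8+4d\eta=1/4$.

Let $Q\subseteq A_j\setminus B$ be a $k$-cube. It is active during a slot of the $j$-th window. At the midpoint $t$ of this slot, $\Phi_t$ sends $Q$ to $x_Q$ and sends $Q_0\setminus Q$ into itself. So almost surely $X_t\notin Q\setminus\{x_Q\}$. Consequently, almost surely,
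\begin{equation}\label{forced}
X_{t_{j-1}}\in A_j\cap E\quad\Longrightarrow\quad\text{the $j$-th window is large.}
\end{equation}

Suppose that no window of the cycle is large. Let $j\geq1$ be the least index for which the first coordinate of $X_{t_j}$ is at most $j/n_k$. Then, almost surely, $X_{t_{j-1}}$ belongs to
$$A_j^+=\{x\in Q_0:(j-1)/n_k\leq x_1<j/n_k+\eta\ell_k\}.$$
Since $A_j^+\cap E=A_j\cap E$, \eqref{forced} shows that $X_{t_{j-1}}\in A_j^+\setminus E$. The probability that no window is large is thus at most
\begin{equation}\label{front}
\sum_j\mu_{t_{j-1}}(A_j^+\setminus E)=\int_{Q_0}\#\big\{j:\Phi_{t_{j-1}}(x)\in A_j^+\setminus E\big\}\dd x.
\end{equation}
At the times $t_{j-1}$, all the $\Delta_{k'}$ with $k'\geq k$ vanish. If $x\in E$, then $\Phi_{t_{j-1}}(x)=x$ for all $j$, and the integrand is $0$. For any $x$, the coarser scales move the first coordinate at speed at most $1/h_{k-1}$. So the first coordinates of the points $\Phi_{t_{j-1}}(x)$ lie in an interval of length $H_k/h_{k-1}\leq1/(4n_k)$. As $\eta\ell_k\leq1/(4n_k)$, such an interval meets at most two of the intervals $[(j-1)/n_k,\,j/n_k+\eta\ell_k)$, and the integrand is at most $2$. So \eqref{front} is at most $1/2$, as claimed.

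\smallskip
\textit{Adding the scales.} Let $P_k$ be the proportion of $k$-cycles containing a large window, so that $\E P_k\geq1/2$. We select windows for $k=1,2,\dots$ in turn. In each $k$-cycle which contains a large window and is not included in a window selected earlier, we select one large window.

The windows selected at scale $k'$ have total length at most $1/n_{k'}$. So at least $(P_k-1/8)_+/H_k$ windows are selected at scale $k$. All the selected windows are disjoint, since a $k$-cycle is either included in or disjoint from each coarser window. By \eqref{cycle},
$$V_q(X)^q\geq\eta^q\sum_kn_k^{-\theta}\,(P_k-1/8)_+.$$
The variables
$$R_m=\frac{\sum_{k\leq m}n_k^{-\theta}(P_k-1/8)_+}{\sum_{k\leq m}n_k^{-\theta}}$$
take values in $[0,1]$ and have mean at least $3/8$. Their denominators diverge, so $R_m\to0$ on the event $\{V_q(X)<\infty\}$. By dominated convergence,
$$3/8\leq\limsup_m\E R_m\leq\Prob(V_q(X)=\infty).\qedhere$$
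\end{proof}

\subsection{Obstructions for \texorpdfstring{$p=\infty$}{p = infinity}}

We identify $\R^2$ with the complex plane and write $\mathrm e(z)=\exp(2\pi\mathrm iz)$.

\begin{proof}[Proof of Proposition \ref{pjump}]
Let $\Theta$ be uniform on $[0,1)$ and $\Theta_n=2^{-n}\lfloor2^n\Theta\rfloor$. On $I_n=[1/(n+1),1/n]$, $n\geq1$, let $Y_t$ interpolate linearly between
$$\Theta,\qquad\Theta_n,\qquad\Theta_n+1/2,\qquad\Theta+1/2,$$
using one third of $I_n$ for each step. Let $\mu_t$ be the law of $\mathrm e(Y_t)$. It is the uniform law on the circle at both ends of $I_n$, and we take this law for $\mu_0$ as well.

For $t\in I_n$, $\mu_t$ is invariant under the rotation of angle $2\pi2^{-n}$. So for $s,t\in I_n$,
$$W_\infty(\mu_s,\mu_t)\leq C\min(2^{-n},n^2|t-s|)\leq C2^{-n(1-\gamma)}n^{2\gamma}|t-s|^\gamma.$$
For $\gamma<1$ the constant is bounded in $n$. Since $\mu$ takes the same value at all the endpoints, it is $\gamma$-Hölder on $[0,1]$.

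During the middle third of $I_n$, a continuous lift lies almost surely on the vertices of a rotating regular polygon. This holds at rational times, hence at all times by continuity. The lift must then follow one vertex, which makes a half-turn. So its oscillation on every $I_n$ is $2$, and it is not continuous at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsel}]
Set $\ell_2=1$ and choose $\ell_k>0$, $k\geq3$, inductively so small that
\begin{equation}\label{lac}
k\ell_k\leq\ell_{k-1}/2\qquad\text{and}\qquad2\pi\sum_{2\leq l<k}\ell_l^{1-r}\leq\ell_k^{1-r}.
\end{equation}
The first condition implies $\sum_{l>k}l\ell_l\leq\ell_k$. Let $h_k=\ell_k^r$. For a sequence of digits $j=(j_k)_{k\geq2}$, with $j_k\in\Z/k\Z$, define
$$\Psi(t,j)=\sum_{k\geq2}k\ell_k\,\mathrm e\Big(\frac{j_k+t/h_k}k\Big).$$
The series converges uniformly, so $\Psi$ is continuous on a compact space. Let $\mu_t$ be the law of $\Psi(t,j)$ for independent uniform digits. Its support $F(t)$ is the range of $\Psi(t,\cdot)$.

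For $s<t$, the map $j\mapsto j'$ given by $j'_k=j_k-\lfloor(t-s)/h_k\rfloor$ is a bijection which preserves the law of the digits. By \eqref{geom},
$$|\Psi(t,j')-\Psi(s,j)|\leq2\pi\sum_k\ell_k\min(1,(t-s)/h_k)\leq C(t-s)^{1/r}.$$
This proves both Hölder estimates.

The vertices of a regular $k$-gon of radius $k\ell_k$ are at least $4\ell_k$ apart. So if $j$ and $j'$ first differ at rank $k$, then
\begin{equation}\label{sep}
|\Psi(t,j)-\Psi(t,j')|\geq4\ell_k-2\ell_k=2\ell_k.
\end{equation}
Suppose that $f$ is a selection of $F$ with $V_r(f)<\infty$, and write $f(t)=\Psi(t,j(t))$. Let $T_k$ be the set of times near which $(j_2,\dots,j_k)$ is not constant, and $T_1=\emptyset$. If $t\in T_k$, then \eqref{sep} and the uniform continuity of $\Psi$ provide times $s$ arbitrarily close to $t$ with $|f(s)-f(t)|\geq\ell_k$. Therefore
$$\sum_k\#(T_k\setminus T_{k-1})\,\ell_k^r\leq V_r(f)^r<\infty.$$
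Since $\ell_k$ decreases to $0$, dominated convergence gives $\ell_k^r\,\#T_k\to0$.

Fix an integer $L\geq1$ and let $k\geq2L$. Place in $[0,1]$ consecutive closed intervals of length $Lh_k$. At least $1/(Lh_k)-1-2\,\#T_k$ of them avoid $T_k$, and on each of those the digits up to rank $k$ are constant. Between the two ends of such an interval, the term of rank $k$ in $\Psi$ moves by $2k\ell_k\sin(\pi L/k)\geq4L\ell_k$. The terms of lower rank move by at most $L\ell_k$ in total, by \eqref{lac}. Those of higher rank move by at most $2\ell_k$. So $f$ moves by at least $L\ell_k$, and
$$V_r(f)^r\geq\Big(\frac1{L\ell_k^r}-1-2\,\#T_k\Big)L^r\ell_k^r\xrightarrow[k\to\infty]{}L^{r-1}.$$
As $L$ is arbitrary and $r>1$, this is a contradiction.
\end{proof}

\appendix
\section{Basics on B-splines}\label{apx}

Let $n\geq1$, and let $\beta$ be the convolution of $n+1$ copies of $\chi=\mathbf 1_{[0,1)}$. This function is Lipschitz, positive on $(0,n+1)$ and zero elsewhere. It is symmetric about $(n+1)/2$, and equals $x^n/n!$ on $[0,1]$. The tensor B-spline of degree $n$ is $\varphi(x)=\beta(x_1)\cdots\beta(x_d)$. The following facts are classical.

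\begin{prop}
The identities \eqref{spline} hold with $c_l=\prod_{m=1}^d2^{-n}\binom{n+1}{l_m}$. Moreover $\varphi^{1/p_0}$ is Lipschitz for $1\leq p_0\leq n$.
\end{prop}

\begin{proof}
By taking products it suffices to treat $d=1$. The integer translates of $\chi$ sum to $1$, and convolution with $\chi$ preserves this property. Convolving $n+1$ copies of the identity $\chi(x)=\chi(2x)+\chi(2x-1)$ gives
$$\beta(x)=\sum_{l=0}^{n+1}2^{-n}\binom{n+1}l\beta(2x-l).$$
The binomial coefficients with $l$ even sum to $2^n$, and so do those with $l$ odd. This proves \eqref{spline}.

The function $\beta^{1/p_0}$ is Lipschitz on compact subsets of $(0,n+1)$, where $\beta$ is Lipschitz and bounded below. Near $0$ it is a multiple of $x_+^{n/p_0}$, with $n/p_0\geq1$. The other endpoint is symmetric.
\end{proof}

\end{document}
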